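\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bdy}{\partial_\infty}

\begin{document}

\title[Tentacular hypersurfaces without closed characteristics]{Constructing tentacular hypersurfaces without closed characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

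\begin{abstract}
For every $n\geq 11$ we construct a strongly tentacular hypersurface in $T^*\R^n$ which has non-zero homology in the upper half of the degrees and carries no closed characteristic. Its bounded characteristics form a compact set that no compactly supported perturbation can remove. The non-compact Weinstein Conjecture therefore fails even when the geometric hypotheses of the tentacular theory and the topological hypothesis of the mechanical theory are imposed together. The same mechanism gives, in every odd dimension at least seven, a sutured contact manifold which is not a homology product and has no closed Reeb orbit.
\end{abstract}
\maketitle

\section{Introduction}
The Weinstein Conjecture predicts a closed characteristic on every compact hypersurface of contact type. In $T^*\R^n$ it is a theorem of Viterbo \cite{Vit}. By work of Hofer and Zehnder \cite{HZ} and Struwe \cite{Str}, almost every non-empty level of a proper Hamiltonian on $T^*\R^n$ carries a closed characteristic even without the contact condition. Many natural energy levels are not compact. A hyperplane shows that further hypotheses are then needed, and the search for the right ones goes under the name of the \emph{non-compact Weinstein Conjecture}.

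The first general answer is due to van den Berg, Pasquotto and Vandervorst \cite{BPV}. They proved that a regular level $\Sigma\subset T^*\R^n$ of a mechanical Hamiltonian, whose potential is suitably regular at infinity, has a closed characteristic as soon as $H_i(\Sigma)\neq0$ for some $i\geq n$. This was carried over to cotangent bundles of non-compact manifolds in \cite{BPRV,SZ}. To get beyond mechanical systems, Pasquotto, Vandervorst and Wi\'sniewska \cite{PW,PVW} singled out the \emph{strongly tentacular} Hamiltonians, whose zero levels are of contact type and well behaved at infinity, and extended the Rabinowitz Floer homology of \cite{CF} to them. Fauck, Merry and Wi\'sniewska \cite{FMW} computed this homology for a family of hyperboloids $S^{n+k-1}\times\R^{n-k}$ with $1\leq k\leq n-1$. They deduced that all compact deformations of these hyperboloids through strongly tentacular hypersurfaces have closed characteristics.

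These results suggest a common generalisation, in which tentacular geometry and non-trivial topology together force a closed characteristic. In this article we show that this generalisation is false.

No single statement of the conjecture has been fixed in the literature, so we impose both sets of hypotheses and add a third. Call an orbit \emph{bounded} if it stays in a compact set for all positive and negative times. Consider the following conditions on a Hamiltonian $H$ on $T^*\R^n$ and its zero level $\Sigma$.
\begin{enumerate}[label=(\Alph*)]
\item $H$ is strongly tentacular (Definition \ref{def:tent}).
\item $H_i(\Sigma)\neq0$ for some $i\geq n$.
\item $\Sigma$ is \emph{essentially trapped}: every smooth vector field on $\Sigma$ which agrees with $X_H$ outside a compact set has a bounded orbit.
\end{enumerate}
Condition (A) confines all bounded characteristics to a compact set, so they cannot be lost at infinity. Condition (C) is the concrete consequence of a non-zero Conley index \cite{Con}. It says that recurrence is forced for topological reasons, as it is on a compact hypersurface. The hyperboloids of \cite{FMW} satisfy all three conditions.

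\begin{theorem}\label{thm:main}
Let $k\geq3$ and $n\geq4k-1$. There is a strongly tentacular Hamiltonian $H$ on $T^*\R^n$ whose zero level $\Sigma$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\Sigma$ carries no closed characteristic. Moreover, for some $\varepsilon_0>0$ the flow of $X_H$ has no non-constant periodic orbit in $\{H\leq\varepsilon_0\}$.
\item The group $H_i(\Sigma;\Z)$ is infinite for all $n-k\leq i\leq n+k-1$.
\item $\Sigma$ is essentially trapped, and its bounded characteristics form a non-empty compact set.
\end{enumerate}
In particular, for every $n\geq11$ the conditions \textup{(A)}, \textup{(B)} and \textup{(C)} together do not imply the existence of a closed characteristic.
\end{theorem}

By (i), passing to nearby energy levels does not help. The next statement should be compared with \cite[Thm.\ 1.1, Cor.\ 1.2]{FMW}.

\begin{cor}\label{cor:RFH}
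For $H$ as in Theorem \ref{thm:main} we have $RFH_*(H)\cong H_{*+n-1}(\Sigma;\Z_2)$. If $\{H_s\}_{s\in[0,1]}$ is a smooth family of strongly tentacular Hamiltonians which starts at $H$ and agrees with $H$ outside a compact set, then every $H_s^{-1}(0)$ carries a bounded characteristic, and yet $RFH^+(H_s)=0$.
\end{cor}

The phenomenon is already visible on compact contact manifolds with boundary. Colin, Ghiggini and Honda \cite{CGH} extended the three-dimensional Weinstein Conjecture, proved by Taubes \cite{Tau}, to sutured manifolds: in dimension three, an adapted Reeb flow without closed orbits forces the sutured manifold to be a product. This does not survive in higher dimensions, even at the level of homology.

\begin{theorem}\label{thm:sutured}
For every $k\geq3$ there is a connected sutured contact manifold $(N,\alpha)$ of dimension $2k+1$ whose Reeb flow has no closed orbit, although $H_i(N,R_+;\Z)\neq0$ for all $1\leq i\leq2k$. The Reeb orbits which stay in $N$ for all time form a closed submanifold of codimension two.
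\end{theorem}

\begin{remark}
\textbf{Earlier aperiodic examples:} Eliashberg and Hofer \cite{EH} proved that a Reeb flow on $\R^3$ which is standard outside a compact set and has a trapped orbit must have a closed orbit. Geiges, R\"ottgen and Zehmisch \cite{GRZ} disproved the analogue in dimension at least five. Their flows are standard outside a compact set, so the trapped orbits can be removed by a compactly supported change and condition (C) fails. Hryniewicz and Le Calvez \cite{HL} ask whether every non-empty compact isolated invariant set of a three-dimensional Reeb flow contains a closed orbit. Theorem \ref{thm:sutured} shows that from dimension seven onwards not even a non-zero Conley index guarantees this. In a related direction, Allout and Chaib \cite{AC} obtain a compact complete pseudo-Riemannian manifold without closed geodesics in their study of left-invariant metrics on quotients of Lie groups.
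\end{remark}

\textsc{Outlook:} Our results do not decide the Weinstein Conjecture for closed manifolds. They do show that it cannot be proved by an argument which uses only the contact condition near an isolated invariant set and the non-vanishing of its Conley index. The bound $n\geq4k-1$ comes from the Whitney embedding theorem, and we have not tried to optimise it. We do not know whether Theorem \ref{thm:sutured} holds in dimension five, nor whether Theorem \ref{thm:main} can be achieved with $H_{2n-2}(\Sigma)\neq0$.\\

\textsc{Sketch of the proof of Theorem \ref{thm:main}:}
On the hyperboloids of \cite{FMW} the bounded characteristics fill a sphere $S^{2k-1}$, and the remaining directions are hyperbolic. The sphere is a contact submanifold, and all closed characteristics lie on it. We replace it by a closed manifold $M^{2k-1}$ which is \emph{not} a contact submanifold, but which is still an isolated invariant set.

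The manifold $M$ is a torus bundle over a torus, built from the units of a totally real number field of degree $k$. It was brought into symplectic topology by Geiges \cite{Gei} and Mitsumatsu \cite{Mit} in low dimensions, and by Massot, Niederkr\"uger and Wendl \cite{MNW} in general. It carries a well-known Anosov action of $\R^{k-1}$, see \cite{KS}. We use the one-parameter subgroup along which all but two of the Lyapunov exponents of the fibre vanish. Its generator $T$ has no closed orbit, because a unit with one conjugate equal to $1$ is itself equal to $1$.

The flow of $T$ has many neutral directions. Ordinarily each would be paired by the symplectic form with a neutral direction normal to $M$, and $M$ would lie in a family of invariant sets. The key point is that here the neutral directions transverse to $T$ can be paired \emph{with each other}, by an exact form. Only the two hyperbolic directions need conjugate momenta, and these are hyperbolic too. Thus $M$ becomes an isolated invariant set of a Reeb flow on $M\times\R^2$, which gives Theorem \ref{thm:sutured} in Section \ref{sec:solv}.

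For Theorem \ref{thm:main} we realise this dynamics by an explicit Hamiltonian on $T^*(M\times\R^j)$ in Section \ref{sec:model}. Two functions that are monotone along the flow exclude closed orbits, and a linking argument gives (ii) and (iii). Such functions are familiar in scattering theory as escape functions \cite{GS}. In Section \ref{sec:criterion} we show that an escape function also yields all the tentacular axioms, and in Section \ref{sec:construction} we transplant the model into $T^*\R^n$.

\section{Preliminaries}\label{sec:prelim}
This section fixes conventions and recalls the two classes of objects that appear in the theorems.\\

\textbf{Sign conventions:} We follow \cite{FMW}. Cotangent bundles carry the form $\omega=dp\wedge dq$, Hamiltonian vector fields are defined by $\omega(X_H,\cdot)=-dH$, and
\[
\{F,H\}=\omega(X_F,X_H)=dH(X_F).
\]
Thus the derivative of $F$ along $X_H$ is $\dot F=\{H,F\}$. A vector field $V$ on a manifold defines the \emph{momentum function} $P_V(\xi)=\xi(V)$ on the cotangent bundle. The field $X_{P_V}$ projects to $V$, and
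\begin{equation}\label{eq:momentum}
\{P_V,P_{V'}\}=P_{[V,V']}.
\end{equation}

\textbf{Tentacular Hamiltonians:} A vector field $Z$ is \emph{Liouville} if $d(\iota_Z\omega)=\omega$. On $T^*\R^n=\R^{2n}$ it is \emph{asymptotically regular} if $\|DZ\|$ is bounded.

\begin{definition}[{\cite{PVW}, \cite[Sec.\ 2]{FMW}}]\label{def:tent}
A smooth function $H$ on $T^*\R^n$ with zero level $\Sigma$ is \emph{strongly tentacular} if the following hold.
\begin{enumerate}
\item[(h0)] (Contact type.) Some asymptotically regular Liouville field $Z'$ satisfies $dH(Z')>0$ on $\Sigma$.
\item[(h1)] Some asymptotically regular Liouville field $Z$ satisfies $dH(Z)(x)\geq c|x|^2-c'$ for all $x$, with constants $c,c'>0$.
\item[(h2)] The function $|x|\cdot\|D^3H(x)\|$ is bounded.
\item[(h3)] There is a coercive function $F$, defined near $\Sigma$, such that at every point of $\Sigma$ outside some compact set either $\{H,F\}\neq0$ or $\{H,\{H,F\}\}>0$.
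\end{enumerate}
\end{definition}

\textbf{Sutured contact manifolds:} Following \cite{CGHH}, a \emph{sutured contact manifold} is a compact manifold $N$ with corners, together with a contact form $\alpha$ and a decomposition $\partial N=R_+\cup R_-\cup R_0$, subject to three conditions. The Reeb field points out of $N$ along $R_+$ and into $N$ along $R_-$. The pairs $(R_\pm,\alpha|_{R_\pm})$ are Liouville domains. Finally, a neighbourhood of $R_0$ is the product of an interval $[-s_0,s_0]$ with a collar of $\partial R_+$ in $R_+$; on it $R_\pm=\{s=\pm s_0\}$ and $\alpha=ds+\beta$, where $\beta$ is pulled back from the collar.\\

\textbf{Symbols:} We use two kinds of cones. One is $T^*\R^n\setminus\{0\}$ with the Liouville field $Y=\frac12x\partial_x$. The other is the complement of the zero section in a cotangent bundle, with the fibrewise radial Liouville field, again denoted by $Y$. In both cases choose a positive function $r$ with $dr(Y)=r$, and attach a boundary at infinity $\bdy=\{1/r=0\}$ with $1/r$ as boundary defining function. The resulting manifold with boundary does not depend on $r$. For $T^*\R^n$ one may take $r=|x|^2$, and $T^*\R^n\cup\bdy$ is a closed ball.

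A smooth function $f$ is a \emph{symbol of order $m$} if $r^{-m}f$ extends smoothly to $\bdy$. It is \emph{elliptic} if this extension is positive on $\bdy$. We regard symbols of order $0$ as functions on the compactified space. Writing $\omega=d(r\alpha)$ with $\alpha$ a contact form on $\bdy$, one checks the following.
\begin{enumerate}[label=(S\arabic*)]
\item On $T^*\R^n$, a symbol $f$ of order $1$ satisfies $\|D^if(x)\|\leq C_i(1+|x|)^{2-i}$ for all $i$.
\item The Poisson bracket of symbols of orders $m$ and $m'$ is a symbol of order $m+m'-1$.
\item If $f$ has order $m$, then $df(Y)-mf$ has order $m-1$.
\end{enumerate}
On a cotangent bundle, a function which is polynomial of degree $m$ on the fibres is a symbol of order $m$.

We will use the next observation three times.

\begin{lem}\label{lem:dini}
Let $f$ and $g\geq0$ be continuous functions on a compact space, with $f>0$ wherever $g=0$. Then $f+cg>0$ for all sufficiently large $c$.
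\end{lem}
\begin{proof}
The open sets $\{f+cg>0\}$ increase with $c$ and cover the space.
\end{proof}

\section{A criterion for strong tentacularity}\label{sec:criterion}
Throughout this section $w$, $h$ and $G$ are smooth functions on $T^*\R^n$. We assume that $w$ is an everywhere positive elliptic symbol of order $1$, that $h$ is a symbol of order $0$, and that $G$ is a symbol of order $1$. Put
\[
K\coloneqq wh,\qquad \Sigma\coloneqq K^{-1}(0),\qquad \cX\coloneqq\Sigma\cup\big(\{h\leq0\}\cap\bdy\big).
\]
The set $\cX$ is compact. Our standing assumption is
\begin{equation}\label{eq:crit}
w^{-1}\,dK(Y+X_G)>0\quad\text{on }\cX.
\end{equation}
By (S2) and (S3) the left-hand side is a symbol of order $0$, so this makes sense on $\bdy$.

\begin{prop}\label{prop:crit}
There are $\varepsilon>0$ and a strongly tentacular Hamiltonian $H$, which is a symbol of order $1$, such that $H=K$ on $\{h\leq\varepsilon\}$ and $H\geq K$ everywhere. In particular $H^{-1}(0)=\Sigma$. Moreover $\{H,G\}\leq-1$ on $\Sigma$ outside a compact set.
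\end{prop}
\begin{proof}
On $\bdy$ we have $dh(Y)=0$ and $w^{-1}dK(Y)=h$ by (S3). Since
\[
w^{-1}\{G,K\}=\{G,h\}+h\,w^{-1}\{G,w\},
\]
assumption \eqref{eq:crit} gives $\{G,h\}>0$ on $\{h=0\}\cap\bdy$. By compactness there is $\varepsilon>0$ such that, on $\bdy$, we have $\{G,h\}>0$ where $0\leq h\leq3\varepsilon$, and the inequality \eqref{eq:crit} holds where $h\leq\varepsilon$.

Choose smooth functions $\chi,\psi\colon\R\to[0,\infty)$ with $\chi=1$ on $(-\infty,2\varepsilon]$ and $\chi=0$ on $[3\varepsilon,\infty)$, and with $\psi=0$ on $(-\infty,\varepsilon]$ and $\psi'>0$ on $(\varepsilon,\infty)$. For a constant $c>0$ define
\[
H\coloneqq e^{c\psi(h)}K,\qquad Z\coloneqq Y+X_{\chi(h)G}.
\]
Both $H$ and $\chi(h)G$ are symbols of order $1$. By (S1), axiom (h2) holds and the Liouville field $Z$ is asymptotically regular. Near $\Sigma$ we have $H=K$ and $Z=Y+X_G$, so (h0) follows from \eqref{eq:crit}.

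For (h1), note that $\{\chi(h)G,h\}=\chi(h)\{G,h\}$. Hence on $\bdy$
\[
e^{-c\psi(h)}\,w^{-1}dH(Z)=w^{-1}dK(Z)+c\,h\,\psi'(h)\chi(h)\{G,h\}.
\]
The coefficient of $c$ is non-negative, and it vanishes only where $h\leq\varepsilon$ or $\chi(h)=0$. In the first case $w^{-1}dK(Z)>0$ by the choice of $\varepsilon$. In the second case also $\chi'(h)=0$, because $\chi\geq0$, and so $w^{-1}dK(Z)=h>0$. By Lemma \ref{lem:dini} we can fix $c$ so that $w^{-1}dH(Z)>0$ on all of $\bdy$. As $w$ is comparable to $1+|x|^2$, this is (h1).

For (h3), let a dot denote the derivative along $X_H$. By (S2) it preserves the order of a symbol. On $\Sigma$ we have $\dot G=-w\{G,h\}$, so there is $c_0>0$ with
\begin{equation}\label{eq:Gdot}
\dot G\leq-c_0w\qquad\text{on $\Sigma$ outside a compact set.}
\end{equation}
This gives the last assertion of the proposition. For $\delta>0$ the function $F\coloneqq G^2+\delta w^2$ is coercive. Consider a point of $\Sigma$ at which \eqref{eq:Gdot} holds and $\dot F=0$. There $G\dot G=-\delta w\dot w$, so $|G|\leq C\delta w$. Therefore
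\[
\ddot F=2\dot G^2+2G\ddot G+2\delta(\dot w^2+w\ddot w)\geq(2c_0^2-C'\delta)\,w^2,
\]
with constants $C,C'$ that do not depend on $\delta$. For small $\delta$ the right-hand side is positive.
\end{proof}

\begin{prop}\label{prop:trap}
Let $H$ be as in Proposition \ref{prop:crit}. The bounded orbits of $X_H$ on $\Sigma$ form a compact set. Suppose further that $\Sigma$ contains a compact submanifold $C$ and a properly embedded submanifold $D\subset\{G\geq0\}$, both without boundary and of complementary dimensions, which meet transversely in exactly one point. Then $\Sigma$ is essentially trapped.
\end{prop}
\begin{proof}
Let $F$ be as in (h3). On the closure of a bounded orbit, $F$ attains a maximum. There $\dot F=0$ and $\ddot F\leq0$, so this point lies in the exceptional compact set of (h3). Hence all bounded orbits lie in a single compact sublevel set of $F|_\Sigma$. They form its maximal invariant subset, which is closed.

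Now let $X$ be a vector field on $\Sigma$ that agrees with $X_H$ outside a compact set. Its flow $\phi^t$ is complete, because $X_H$ grows at most linearly by (S1). Choose a compact set $\cC\subset\Sigma$ outside which $dG(X)\leq-1$, and choose $\rho>\max_\cC|G|$. The open set $O\coloneqq\Sigma\cap\{G<-\rho\}$ is forward invariant and disjoint from $D$.

Suppose that some forward orbit never enters $O$. Then it meets $\cC$, and each of its later excursions outside $\cC$ lasts for a time at most $2\rho$. So it eventually stays in the compact set $\phi^{[0,2\rho]}(\cC)$, and its $\omega$-limit set consists of bounded orbits.

Consequently, if $X$ has no bounded orbit, then every point of $C$ flows into $O$. By compactness $\phi^t(C)\subset O$ for large $t$, and then $\phi^t(C)\cap D=\emptyset$. This contradicts the homotopy invariance of the mod $2$ intersection number.
\end{proof}

\section{An aperiodic isolated solvmanifold}\label{sec:solv}
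\subsection{Units and torus bundles}\label{ssec:units}
Fix $k\geq3$ and a totally real number field $L$ of degree $k$, for instance a subfield of a real cyclotomic field. Let $\iota_1,\dots,\iota_k\colon L\to\R$ be its embeddings. They map the ring of integers onto a lattice $\Lambda\subset\R^k$. Let $U$ be the group of totally positive units, and put
\[
\fa\coloneqq\{a\in\R^k\mid a_1+\dots+a_k=0\}.
\]
By Dirichlet's unit theorem, $u\mapsto\log u\coloneqq(\log\iota_1(u),\dots,\log\iota_k(u))$ maps $U$ isomorphically onto a lattice in $\fa$. Let $U$ act on $(\R^k/\Lambda)\times\fa$ by
\[
u\cdot(\theta,a)\coloneqq\big(\iota_1(u)\theta_1,\dots,\iota_k(u)\theta_k,\ a+\log u\big),
\]
and denote the quotient by $M$. It is a closed connected manifold of dimension $2k-1$, which fibres over the torus $\fa/\log U$ with fibre $\R^k/\Lambda$.

Write $\ell\coloneqq k-2\geq1$, and use $a_1,\dots,a_{k-1}$ as coordinates on $\fa$. The vector fields
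\[
E_i\coloneqq e^{a_i}\partial_{\theta_i}\ \ (1\leq i\leq k),\qquad V_i\coloneqq\partial_{a_i}\ \ (1\leq i\leq\ell),\qquad T\coloneqq\partial_{a_{k-1}}
\]
are $U$-invariant and form a global frame on $M$. Abbreviate $E_+\coloneqq E_{k-1}$ and $E_-\coloneqq E_k$. For $1\leq i,i'\leq\ell$ we have
\begin{equation}\label{eq:lie}
[T,E_\pm]=\pm E_\pm,\qquad [T,E_i]=[T,V_i]=0,\qquad [V_i,E_{i'}]=\delta_{ii'}E_i,
\end{equation}
and the $V_i$ commute with each other, as do all of $E_1,\dots,E_k$.

\begin{lem}\label{lem:aperiodic}
The vector field $T$ has no closed orbit.
\end{lem}
\begin{proof}
A closed orbit of period $t>0$ gives a unit $u\in U$ with $\log u=t\,(0,\dots,0,1,-1)$. As $k\geq3$, this forces $\iota_1(u)=1$. Since $\iota_1$ is injective, $u=1$, which contradicts $t>0$.
\end{proof}

\begin{lem}\label{lem:homologyM}
We have $H_i(M;\Q)\neq0$ for all $0\leq i\leq2k-1$.
\end{lem}
\begin{proof}
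The bundle has the section $\theta=0$, so the homology of the $(k-1)$-dimensional base torus injects into that of $M$. This covers $i\leq k-1$. Since $M$ is parallelisable, Poincar\'e duality gives the remaining degrees.
\end{proof}

\subsection{The sutured example}
\begin{proof}[Proof of Theorem \ref{thm:sutured}]
Let $(z_+,z_-)$ be coordinates on $\R^2$. On the universal cover $\R^k\times\fa\times\R^2$ of $M\times\R^2$ put
\[
t\coloneqq a_{k-1},\qquad y_i\coloneqq e^{-a_i}\ \ (i\leq\ell),\qquad y_{k-1}\coloneqq z_+e^{-a_{k-1}},\qquad y_k\coloneqq z_-e^{-a_k}.
\]
Then $(t,\theta,y)$ are global coordinates, with range $\R\times\R^k\times(0,\infty)^\ell\times\R^2$, and $z_+z_-=y_1\cdots y_k$. The contact form
\[
\alpha\coloneqq dt+\sum_{i=1}^ky_i\,d\theta_i
\]
is invariant under $\Lambda$ and $U$, because a unit $u$ shifts $t$ by a constant and divides $y_i$ by $\iota_i(u)$. So it descends to $M\times\R^2$. Its Reeb field is $\partial_t$, which in the original coordinates reads
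\begin{equation}\label{eq:reeb}
R_\alpha=T+z_+\partial_{z_+}-z_-\partial_{z_-}.
\end{equation}
By Lemma \ref{lem:aperiodic} it has no closed orbit, and its bounded orbits form the submanifold $M\times\{0\}$.

Choose a smooth, even, positive function $g$ on $\R$ which is non-decreasing on $[0,\infty)$ and satisfies $g(z)\geq4|z|$, with equality for $|z|\geq\frac12$. Put
\[
\Omega\coloneqq\big\{|z_+|\leq g(z_-),\ |z_-|\leq g(z_+),\ |z_+z_-|\leq4\big\},\qquad N\coloneqq M\times\Omega.
\]
The set $\Omega$ is a curvilinear octagon. Let $R_\pm$ be the product of $M$ with the two sides $\{|z_\pm|=g(z_\mp),\ |z_\mp|\leq1\}$, and let $R_0$ be the product of $M$ with the four sides on which $|z_+z_-|=4$.

Since $zg'(z)\geq0$, formula \eqref{eq:reeb} shows that $R_\alpha$ points outward along $R_+$ and inward along $R_-$. The hypersurfaces $R_\pm$ are thus transverse to $\partial_t$, and they are invariant under translation in $\theta$. Hence they are locally graphs $t=f(y)$. The Liouville field of $\alpha|_{R_\pm}=df+\sum y_i\,d\theta_i$ is
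\[
\sum_i y_i\,\partial_{y_i}-\sum_i\frac{\partial f}{\partial y_i}\,\partial_{\theta_i}.
\]
The derivative of $z_+z_-=y_1\cdots y_k$ along it is $kz_+z_-$. So it points outward along $\partial R_\pm=R_\pm\cap\{|z_+z_-|=4\}$, and $R_\pm$ are Liouville domains.

Near $R_0$ put $s\coloneqq\frac12\log|z_+/z_-|$. Then $ds(R_\alpha)=1$, the function $z_+z_-$ is constant along $R_\alpha$, and $R_\pm=\{s=\pm\log2\}$. The form $\alpha-ds$ vanishes on $R_\alpha$ and is invariant under its flow. This gives the required product neighbourhood, so $(N,\alpha)$ is a sutured contact manifold.

Finally, $\Omega$ is a disc and $R_+$ lies over two disjoint arcs of its boundary. Therefore $H_i(N,R_+)\cong H_{i-1}(M)$, which is non-zero for $1\leq i\leq2k$ by Lemma \ref{lem:homologyM}.
\end{proof}

\section{The model Hamiltonian}\label{sec:model}
\subsection{Definition}
Let $M$ be as in Section \ref{ssec:units}, let $n\geq4k-1$, and put $j\coloneqq n-2k+1$. We work on
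\[
T^*(M\times\R^j)=T^*M\times T^*\R^j,
\]
which has dimension $2n$. Let $(q,p)$ be the standard coordinates on $T^*\R^j$. For $1\leq i\leq\ell$, denote the momentum functions of $E_i$, $V_i$, $E_\pm$ and $T$ by $P_i$, $\sigma_i$, $P_\pm$ and $\tau$ respectively. Together these are linear coordinates on the fibres of $T^*M$. Define
\begin{align*}
\zeta_i&\coloneqq P_i^2-1-\sigma_i^2, & b&\coloneqq1+|\sigma|^2+P_-^2+|p|^2,\\
A&\coloneqq\kappa|\zeta|^2+(\tau^2+P_+^2)^2, & B&\coloneqq b^2,
\end{align*}
where $\kappa\coloneqq8\ell^2$, $\sigma=(\sigma_1,\dots,\sigma_\ell)$ and $\zeta=(\zeta_1,\dots,\zeta_\ell)$. By \eqref{eq:momentum} and \eqref{eq:lie} we have
\begin{equation}\label{eq:brackets}
\begin{gathered}
\{\tau,P_\pm\}=\pm P_\pm,\qquad\{\tau,\sigma_i\}=\{\tau,\zeta_i\}=0,\\
\{\sigma_i,\zeta_{i'}\}=2\delta_{ii'}P_i^2,\qquad\{\sigma_i,\sigma_{i'}\}=\{\zeta_i,\zeta_{i'}\}=0.
\end{gathered}
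\end{equation}

The function $A+B\geq1$ is a quartic polynomial on each fibre, and its top degree part vanishes only at the origin. Hence $w\coloneqq(A+B)^{1/4}$ is a positive elliptic symbol of order $1$. Our model is
\begin{equation}\label{eq:K}
K\coloneqq wh,\qquad h\coloneqq\frac{A-B}{A+B}+|q|^2.
\end{equation}
The function $h$ is a symbol of order $0$. Let $W\coloneqq\{h\leq0\}$, regarded as a subset of the fibrewise compactified cotangent bundle, and let $\Sigma\coloneqq K^{-1}(0)$.

On $W$ we have $|q|\leq1$, so $W$ is compact. On the zero section $A=\kappa\ell>1=B$, so $W$ is disjoint from it. Finally $W$ is contained in the open set
\[
\mathcal{O}\coloneqq\Big\{\frac{A-B}{A+B}<\frac13\Big\},
\]
on whose finite part $A<2B$, and hence $b^2\leq w^4\leq3b^2$. In particular $b$ is an elliptic symbol of order $2$ on $\mathcal O$.

Writing $K=(A-B)(A+B)^{-3/4}+|q|^2w$, we find
\begin{equation}\label{eq:dK}
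dK=\frac{A+7B}{4w^7}\,dA-\frac{7A+B}{4w^7}\,dB+d\big(|q|^2w\big).
\end{equation}

\subsection{Escape functions}
Define
\[
G_1\coloneqq\tau+q\cdot p,\qquad G_2\coloneqq\frac{\sigma\cdot\zeta}{b}.
\]
Both are symbols of order $1$ on $\mathcal O$. Consider the submanifolds
\[
\Pi\coloneqq\{P_+=P_-=0,\ q=p=0\},\qquad \Pi_0\coloneqq\Pi\cap\{\sigma=\zeta=0\}.
\]
The closure of $\Pi$ in the compactification is $\overline\Pi=\{P_\pm/w=0,\ p/w=0,\ q=0\}$.

\begin{lem}\label{lem:G1}
The function $f_1\coloneqq w^{-1}\{G_1,K\}$ satisfies
\[
f_1\geq\frac{P_+^4+P_-^4+|p|^4}{w^4}+|q|^2.
\]
In particular $f_1\geq0$ on the compactification, and all its zeros lie in $\overline\Pi$.
\end{lem}
\begin{proof}
By \eqref{eq:brackets}, together with $\{q\cdot p,q\}=q$ and $\{q\cdot p,p\}=-p$, we have
\[
\{G_1,A\}=4(\tau^2+P_+^2)P_+^2,\qquad\{G_1,B\}=-4b\,(P_-^2+|p|^2).
\]
Thus $\{G_1,A\}\geq4P_+^4$ and $-4B\leq\{G_1,B\}\leq-4(P_-^4+|p|^4)$. It follows that $\{G_1,w\}\geq-B/w^3\geq-w$, and so
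\[
\{G_1,|q|^2w\}=2|q|^2w+|q|^2\{G_1,w\}\geq|q|^2w.
\]
Insert these estimates in \eqref{eq:dK}, and use that $A+7B$ and $7A+B$ are both at least $w^4$.
\end{proof}

\begin{lem}\label{lem:G2}
The function $f_2\coloneqq w^{-1}\{G_2,K\}$ is non-negative on $\overline\Pi\cap\mathcal O$. Its zeros in this set are finite points and lie in $\Pi_0$.
\end{lem}
\begin{proof}
We first work at a finite point of $\Pi\cap\mathcal O$, where $b=1+|\sigma|^2$. Both $G_2$ and $K$ are functions of $\sigma$, $\zeta$, $\tau$ and of the four quantities $P_\pm^2$, $|q|^2$, $|p|^2$, whose differentials vanish along $\Pi$. Hence by \eqref{eq:brackets}
\[
\{G_2,K\}=\sum_{i=1}^\ell2P_i^2\left(\frac{\partial G_2}{\partial\sigma_i}\frac{\partial K}{\partial\zeta_i}-\frac{\partial G_2}{\partial\zeta_i}\frac{\partial K}{\partial\sigma_i}\right),
\]
where $\sigma$ and $\zeta$ are treated as independent variables. Using \eqref{eq:dK}, we compute
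\begin{align*}
\frac{\partial G_2}{\partial\sigma_i}&=\frac{\zeta_i}{b}-\frac{2\sigma_i(\sigma\cdot\zeta)}{b^2}, & \frac{\partial K}{\partial\zeta_i}&=\frac{\kappa(A+7B)\,\zeta_i}{2w^7},\\
\frac{\partial G_2}{\partial\zeta_i}&=\frac{\sigma_i}{b}, & \frac{\partial K}{\partial\sigma_i}&=-\frac{(7A+B)\,b\,\sigma_i}{w^7}.
\end{align*}
Therefore $\{G_2,K\}=2w^{-7}\sum_iP_i^2Q_i$, where
\[
Q_i\coloneqq\frac{\kappa(A+7B)}{2b}\big(\zeta_i^2-2\zeta_i\mu_i\big)+(7A+B)\,\sigma_i^2,\qquad\mu_i\coloneqq\frac{\sigma_i(\sigma\cdot\zeta)}{b}.
\]
We have $\zeta_i^2-2\zeta_i\mu_i\geq\frac14\zeta_i^2-\frac43\mu_i^2$. Since $|\sigma|^2\leq b$ and $\kappa|\zeta|^2\leq A$, we also have $\mu_i^2\leq\sigma_i^2A/(\kappa b)$. As $7B\leq A+7B\leq9B$ and $\kappa\geq8$, this yields
\[
Q_i\geq b\,\zeta_i^2-6A\sigma_i^2+(7A+B)\,\sigma_i^2\geq b\,\zeta_i^2+b^2\sigma_i^2.
\]
Thus
\begin{equation}\label{eq:G2}
\{G_2,K\}\geq\frac{2}{w^7}\sum_{i=1}^\ell P_i^2\big(b\,\zeta_i^2+b^2\sigma_i^2\big).
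\end{equation}

From $\kappa|\zeta|^2\leq2b^2$ we obtain $|\zeta|\leq b/(2\ell)$. Let $\nu$ be an index for which $|\sigma_\nu|$ is largest. Then $\sigma_\nu^2\geq|\sigma|^2/\ell$ and $1+\sigma_\nu^2\geq b/\ell$, so $P_\nu^2=1+\sigma_\nu^2+\zeta_\nu\geq b/(2\ell)$. Keeping only this index in \eqref{eq:G2} and using $w^8\leq9b^4$, we get
\begin{equation}\label{eq:f2}
f_2\geq\frac{1}{9\ell^2}\cdot\frac{|\sigma|^2}{1+|\sigma|^2}.
\end{equation}
If $f_2=0$, then $\sigma=0$. In that case $b=1$ and $|\zeta|\leq\frac12$, so every $P_i^2\geq\frac12$, and \eqref{eq:G2} gives $\zeta=0$.

A point of $\overline\Pi\cap\mathcal O\cap\bdy$ is a limit of finite points of $\Pi\cap\mathcal O$ with $w\to\infty$. Along them $1+|\sigma|^2=b\geq w^2/\sqrt3\to\infty$. By \eqref{eq:f2}, $f_2\geq1/(9\ell^2)$ at the limit point.
\end{proof}

Along $\Pi_0$ we have $dA=4\tau^3d\tau$ and $dB=d(|q|^2w)=0$. So \eqref{eq:dK} reduces to
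\begin{equation}\label{eq:dK0}
dK=\frac{(A+7B)\,\tau^3}{w^7}\,d\tau\qquad\text{along }\Pi_0,
\end{equation}
where $A=\tau^4$ and $B=1$.

\begin{prop}\label{prop:escape}
There are constants $c_1,c_2>0$ such that $G\coloneqq c_1G_1+c_2G_2$ satisfies
\[
w^{-1}dK(Y+X_G)>0\qquad\text{on }\cX\coloneqq\Sigma\cup(W\cap\bdy).
\]
\end{prop}
\begin{proof}
Put $f_0\coloneqq w^{-1}dK(Y)$. The function in question is $f_0+c_1f_1+c_2f_2$, and the three $f_i$ are continuous on the compact set $\cX\subset\mathcal O$.

By Lemma \ref{lem:G2}, $f_2\geq0$ on $\cX\cap\overline\Pi$, and its zeros there lie in $\Sigma\cap\Pi_0$. At such a point $\tau^4=1$. Since $d\tau(Y)=\tau$, formula \eqref{eq:dK0} gives $f_0>0$. By Lemma \ref{lem:dini} we can fix $c_2$ with $f_0+c_2f_2>0$ on $\cX\cap\overline\Pi$. By Lemma \ref{lem:G1}, $f_1\geq0$ on $\cX$ and its zeros lie in $\overline\Pi$. A second application of Lemma \ref{lem:dini} provides $c_1$.
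\end{proof}

In particular $0$ is a regular value of $K$.

\subsection{Periodic orbits}
\begin{prop}\label{prop:noorbits}
The flow of $X_K$ has no non-constant periodic orbit contained in $\mathcal O$.
\end{prop}
\begin{proof}
Let $\gamma$ be a periodic orbit in $\mathcal O$. Along it $\dot G_1=-wf_1\leq0$, so $f_1$ vanishes identically on $\gamma$, and $\gamma\subset\Pi$ by Lemma \ref{lem:G1}. Then $\dot G_2=-wf_2\leq0$ along $\gamma$, so $f_2$ vanishes on $\gamma$ too, and $\gamma\subset\Pi_0$ by Lemma \ref{lem:G2}.

By \eqref{eq:dK0}, along $\Pi_0$ the field $X_K$ equals $X_\tau$ multiplied by a function of $\tau$. Hence $\tau$ is constant on $\gamma$, and $\dot\gamma=cX_\tau$ for a constant $c$. The projection of $\gamma$ to $M$ is then a periodic orbit of $cT$. By Lemma \ref{lem:aperiodic} we have $c=0$, so $\gamma$ is constant.
\end{proof}

\subsection{Linking}
The frame of Section \ref{ssec:units} trivialises $T^*M$, and $K$ depends only on the fibre coordinates and on $(q,p)$. Thus $\Sigma=M\times\Sigma_0$, where $\Sigma_0$ is a regular level set in a vector space and has dimension $2n-2k$. Define
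\begin{align*}
C_0&\coloneqq\Sigma_0\cap\{\sigma=0,\ P_-=0,\ p=0,\ P_1,\dots,P_\ell>0\},\\
D_0&\coloneqq\Sigma_0\cap\{\zeta=0,\ P_+=0,\ q=0,\ P_1,\dots,P_\ell>0,\ \tau>0\}.
\end{align*}

\begin{lem}\label{lem:link}
The set $C_0$ is an embedded sphere and $D_0$ is a properly embedded Euclidean space, both of dimension $n-k$. They meet transversely in $\Sigma_0$, in exactly one point. The function $G$ of Proposition \ref{prop:escape} is positive on $M\times D_0$.
\end{lem}
\begin{proof}
On $C_0$ we have $B=1$, so the equation $h=0$ becomes
\[
A+|q|^2(A+1)=1,\qquad A=\kappa|\zeta|^2+(\tau^2+P_+^2)^2.
\]
In the space with coordinates $(\zeta,\tau,P_+,q)$, the left-hand side vanishes at the origin, is proper, and has positive radial derivative elsewhere. So the equation defines a sphere of dimension $\ell+j+1=n-k$. On it $|\zeta|<1$, so $P_i=\sqrt{1+\zeta_i}$ is smooth.

The set $D_0$ is the graph $P_i=\sqrt{1+\sigma_i^2}$, $\tau=\sqrt b$ over the space with coordinates $(\sigma,P_-,p)$, which also has dimension $\ell+j+1$. On $M\times D_0$ we have $G=c_1\tau>0$.

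The only common point has $P_1=\dots=P_\ell=\tau=1$ and all other coordinates zero. By \eqref{eq:dK0} we have $\partial_\tau K\neq0$ there, so $(\zeta,P_+,q;\sigma,P_-,p)$ are local coordinates on $\Sigma_0$. In these coordinates $C_0$ and $D_0$ are complementary coordinate subspaces.
\end{proof}

\begin{cor}\label{cor:homology}
The group $H_i(\Sigma;\Z)$ is infinite for $n-k\leq i\leq n+k-1$.
\end{cor}
\begin{proof}
The manifold $\Sigma_0$ is orientable and the intersection number of $C_0$ with $D_0$ is $\pm1$. So $[C_0]\neq0$ in $H_{n-k}(\Sigma_0;\Q)$. Now apply the K\"unneth formula and Lemma \ref{lem:homologyM}.
\end{proof}

\section{Construction of the hypersurface}\label{sec:construction}
\subsection{Building the embedding}
It remains to move the model into $T^*\R^n$, in such a way that fibrewise scaling becomes radial scaling.

\begin{lem}\label{lem:embed}
There is a symplectomorphism $\Psi$ from the complement of the zero section in $T^*(M\times\R^j)$ onto an open subset of $T^*\R^n\setminus\{0\}$, which takes the fibrewise radial field to $\frac12x\partial_x$.
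\end{lem}
\begin{proof}
Since $n\geq4k-1=2\dim M+1$, the manifold $M$ embeds in $\R^n$. As $M$ is parallelisable, the normal bundle is stably trivial. Its rank $j$ exceeds $\dim M$, so it is trivial. This gives an open embedding $M\times\R^j\to\R^n$. Its cotangent lift is a symplectic embedding $T^*(M\times\R^j)\to T^*\R^n$ which commutes with fibrewise scaling.

Write $(\mathbf q,\mathbf p)$ for points of $T^*\R^n$. On $\{\mathbf p\neq0\}$ define $\Phi(\mathbf q,\mathbf p)\coloneqq(\mathbf q',\mathbf p')$ by
\[
\mathbf p'=\frac{\mathbf p}{|\mathbf p|^{1/2}},\qquad\mathbf q'=|\mathbf p'|\,\mathbf q+\frac{\mathbf q\cdot\mathbf p'}{|\mathbf p'|}\,\mathbf p'.
\]
This is a diffeomorphism of $\{\mathbf p\neq0\}$. From $\mathbf p=|\mathbf p'|\,\mathbf p'$ we get $\mathbf q\cdot d\mathbf p=\mathbf q'\cdot d\mathbf p'$, so $\Phi$ is symplectic. Moreover $\Phi(\mathbf q,s^2\mathbf p)=s\,\Phi(\mathbf q,\mathbf p)$ for all $s>0$. Let $\Psi$ be the cotangent lift followed by $\Phi$.
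\end{proof}

The function $|\Psi|^2$ is an admissible choice of $r$ on the domain of $\Psi$. Hence $\Psi$ extends to an open embedding of the spaces with their boundaries at infinity attached, and it preserves symbols and their orders.

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The compact set $W$ is disjoint from the zero section, so we may use $\Psi$ to regard it as a subset of the closed ball $T^*\R^n\cup\bdy$. Choose a smooth function $\beta$ on this ball, with values in $[0,1]$, which equals $1$ near $W$ and has compact support in the image under $\Psi$ of the complement of the zero section in $\mathcal O$. With $w$, $h$ as in \eqref{eq:K} and $G$ as in Proposition \ref{prop:escape}, put
\[
\tilde w\coloneqq\beta w+(1-\beta)(1+|x|^2),\qquad\tilde h\coloneqq\beta h+1-\beta,\qquad\tilde G\coloneqq\beta G.
\]
These are globally defined symbols of orders $1$, $0$ and $1$, and $\tilde w$ is positive and elliptic. They agree with $w$, $h$ and $G$ near $W$, and $\{\tilde h\leq0\}=W$. By Proposition \ref{prop:escape} they satisfy \eqref{eq:crit}. Proposition \ref{prop:crit} therefore provides a strongly tentacular Hamiltonian $H\geq\tilde w\tilde h$ on $T^*\R^n$. It agrees with the model $K$ near $W$, and its zero level is $\Sigma$.

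The sets $\{\tilde h\leq\varepsilon\}$, for $\varepsilon>0$, form a basis of neighbourhoods of $W$, and $\tilde w$ is bounded below by a positive constant. So for small $\varepsilon_0>0$ the set $\{H\leq\varepsilon_0\}$ lies in an open subset of $\mathcal O$ on which $H=K$. Statement (i) now follows from Proposition \ref{prop:noorbits}, since $X_H$ has no zeros on the regular level $\Sigma$.

Statement (ii) is Corollary \ref{cor:homology}.

For (iii), pick a point $x_0\in M$ and set $C\coloneqq M\times C_0$ and $D\coloneqq\{x_0\}\times D_0$. By Lemma \ref{lem:link} these submanifolds satisfy the hypotheses of Proposition \ref{prop:trap}. Hence $\Sigma$ is essentially trapped, and its bounded characteristics form a compact set. This set is non-empty, because condition (C) applies to $X_H$ itself.

The last assertion of the theorem is the case $k=3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RFH}]
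As $\Sigma$ has no closed characteristic, the critical set of the Rabinowitz action functional of $H$ consists of the constant loops in $\Sigma$. The Rabinowitz Floer complex is then the Morse complex of a coercive function on $\Sigma$, with the degree shift of \cite[Sec.\ 2]{FMW}. This gives $RFH_*(H)\cong H_{*+n-1}(\Sigma;\Z_2)$ and $RFH^+(H)=0$. By \cite[Thm.\ 3.1]{FMW}, positive Rabinowitz Floer homology is constant along families of strongly tentacular Hamiltonians that differ by compactly supported functions. So $RFH^+(H_s)=0$ for all $s$.

The levels $H_s^{-1}(0)$ are regular and coincide outside a compact set. Hence there are compactly supported diffeomorphisms taking $\Sigma$ to $H_s^{-1}(0)$. The pull-back of $X_{H_s}$ to $\Sigma$ agrees with $X_H$ outside a compact set, so it has a bounded orbit by Theorem \ref{thm:main}(iii).
\end{proof}

\end{document}
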